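\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\F}{{\cal F}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\bf Sequential Analysis of the Cox Model}
\vspace{2pt}
\centerline{\large\bf without Stability of the Allocation}
\vspace{.5cm}

\begin{quotation}
\noindent{\it Abstract:}
\cite{LXY} obtained the Brownian approximation to the Cox score under response dependent allocation, assuming that the risk set averages have non-random limits. We study what happens without this stability condition. For every design with bounded covariates the score is tight, but the approximation can fail. It nevertheless holds for every design on average over the baseline hazard. This has two consequences at a fixed baseline hazard. First, the limits of the risk set averages may be random and depend on the score at earlier analyses, in studies of fixed or growing duration. Second, the approximation holds for an arbitrary allocation rule once a vanishing fraction of artificial failures is added to the reports that the rule receives. The test statistic is left unchanged, and the threshold $n^{-1/2}$ for the fraction is sharp.
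\end{quotation}

\section{Introduction}

Group sequential boundaries for survival studies rest on the fact that the partial likelihood score, plotted against the information, behaves like a Brownian motion. For independent subjects with staggered entry this is due to \cite{SS}, with extensions by \cite{GL} and \cite{BGY}. \cite{LXY} allowed the allocation to depend on earlier outcomes. Their theorem concerns a fixed study period and assumes that the risk set averages converge to non-random limits. They left open the case of a growing study period with vector covariates.

Their assumption is a stability condition in the sense of \cite{LW}. It excludes common rules. Under batched Thompson sampling, for instance, the allocation proportion stays random when the treatments are equivalent \citep{ZJM}, and this is the case that determines the type I error. For the Cox model with bandit allocation, \cite{XLS} give confidence ellipsoids with a logarithmic factor, and regret bounds. The exact log-rank martingales of \cite{tS} and \cite{dRJ} are built on a single time scale. We know of no limit theorem for the Cox score under adaptive allocation that dispenses with stability.

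More is known for immediate normal responses. \cite{RS} showed that the treatment contrast remains Brownian under translation invariant allocation; see also \cite{JT} and \cite{CA}. Other rules can inflate the type I error \citep{GB}. \cite{W} showed that normal approximations in sequentially designed linear models hold on average over a smooth prior, and \cite{DNJ} proved parametric Bernstein--von Mises theorems without stability.

This paper develops a theory without stability for the Cox model, in which responses are delayed and the nuisance parameter is a function. The statement one would most like is that the score is asymptotically Brownian for every design and every baseline hazard. It is false (Proposition \ref{counter}). We prove three results in its place.
\begin{itemize}
\item The statement holds for every design after averaging over a shrinking neighborhood of the baseline hazard (Theorem \ref{avg}).
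\item It holds at a fixed baseline hazard when the risk set averages have random limits driven by the earlier values of the score (Theorem \ref{driven}). This contains the theorem of \cite{LXY} for the score process, and covers growing study periods with vector covariates.
\item It holds at a fixed, almost everywhere continuous baseline hazard for \emph{every} design, if the design is shown slightly more than $\sqrt n$ artificial failures (Theorem \ref{decoy}).
\end{itemize}
The averaging follows the idea of \cite{W}, and the second result is a semiparametric counterpart of the theorem of \cite{RS}. Noise has been used before to limit the bias caused by adaptive sampling \citep{NR}. Here its purpose is to hide only the nuisance parameter from the allocation rule.

Section 2 describes the model and approximates the score by a function of finitely many martingales. Section 3 contains the limit theorems for the score and for the maximum partial likelihood estimator. Section 4 discusses their scope. Two lemmas are proved in the Appendix.

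\section{Notation and model specification}

A study enrolls at most $n$ subjects. Calendar time $t$ ranges over $[0,\infty]$. Time since entry is called age and is denoted by $w>0$. Subject $i$ enters at time $U_i$ (infinite if never) with a covariate vector $Z_i\in\mathbb R^p$, and is censored at age $C_i$. Its survival time is
$$T_i=\inf\{w: r_i\Lambda(w)\ge\gamma_i\},\qquad r_i=\exp(\beta'Z_i),$$
where the $\gamma_i$ are independent unit exponential variables. The cumulative baseline hazard $\Lambda$ is finite, continuous and not identically zero. The parameter $\beta$ may depend on $n$.

All other randomness, such as arrivals, baseline characteristics, dropout and coin tosses, is collected in a random element $\zeta$ independent of the $\gamma_i$. Let $\F_t$ be the right-continuous filtration generated by $\zeta$ and the failures observed by time $t$. A \emph{design} is any rule, the same for all values of $(\beta,\Lambda)$, that makes $U_i$ and $U_i+C_i$ stopping times and $Z_i$ measurable with respect to $\F_{U_i}$. Thus accrual, allocation and censoring may all respond to the outcomes. The design may change with $n$. The only condition imposed throughout is the following.
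\begin{itemize}
\item[C1] There is a constant $K$ such that $|Z_i|\le K$ for all $i$ and $n$, and all regression parameters considered have norm at most $K$.
\end{itemize}
Put $c=e^{-K^2}$, so that $c\le r_i\le 1/c$. For a set $B$ of ages, let $N_i(t,B)$ indicate that subject $i$ has been observed by time $t$ to fail at an age in $B$. Let $N(t)$ be the total number of failures observed by time $t$. Define
$$Y_i(t,w)=I\{w\le T_i\wedge C_i\wedge(t-U_i)^+\},\qquad M_i(t,B)=N_i(t,B)-\int_BY_i(t,w)r_i\,\Lambda(dw),$$
with $Y_i=0$ for a subject who never enters.

We use two standard facts \citep[Chapter II]{ABGK}. Let $f_i(w)$ be bounded and $\F_{U_i}$-measurable. First, $\sum_i\int f_i(w)M_i(t,dw)$ is a square integrable martingale in $t$, with predictable variation $\sum_i\int f_i^2Y_ir_i\,d\Lambda$. Second, if the hazard of subject $i$ is multiplied by $e^{f_i(w)}$, the likelihood ratio at a stopping time $\sigma$ is
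\begin{equation}\label{LR}
L=\exp\Big\{\sum_i\int f_i(w)N_i(\sigma,dw)-\sum_i\int(e^{f_i(w)}-1)Y_i(\sigma,w)r_i\,\Lambda(dw)\Big\}.
\end{equation}
It follows that
\begin{equation}\label{L2}
EL^2=O(1)\quad\hbox{if the $|f_i|$ have a non-random bound of order }n^{-1/2}.
\end{equation}
Indeed, put $a_i=e^{f_i}-1$. Then $L^2$ is the likelihood ratio for the multipliers $1+2a_i$, times at most $n$ factors of the form $1+a_i^2/(1+2a_i)$.

\subsection{The score process and its Brownian approximation}

For $l=0,1,2$, let $S_l(t,w)=\sum_iZ_i^{\otimes l}r_iY_i(t,w)$, where $Z^{\otimes l}$ stands for $1$, $Z$ and $ZZ'$. Put $\bar Z=S_1/S_0$ and $v=S_2/S_0-\bar Z^{\otimes2}$, with $0/0=0$. The normalized score and observed information are
$$X_n(t)=\frac1{\sqrt n}\sum_i\int\{Z_i-\bar Z(t,w)\}N_i(t,dw),\qquad I_n(t)=\frac1n\sum_i\int v(t,w)N_i(t,dw).$$
In $X_n$ one may replace $N_i$ by $M_i$. Since $\bar Z$ depends on $t$, this does not make $X_n$ a martingale. We also use $V_n(t)=n^{-1}\int vS_0\,d\Lambda$. It is nondecreasing in $t$, because $a'V_n(t)a$ is the minimum of $n^{-1}\sum_i\int\{a'Z_i-g(w)\}^2Y_ir_i\,d\Lambda$ over functions $g$.

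We write $X_n(b;t)$ and $I_n(b;t)$ when these statistics are evaluated at $b$ instead of the true $\beta$. By C1, $I_n(b;t)$ and its derivative in $b$ are bounded by a constant. Hence, uniformly in $t$,
\begin{equation}\label{taylor}
\begin{split}
X_n(\beta+\theta/\sqrt n;t)&=X_n(t)-I_n(t)\theta+O(|\theta|^2/\sqrt n),\\
I_n(\beta+\theta/\sqrt n;t)&=I_n(t)+O(|\theta|/\sqrt n).
\end{split}
\end{equation}

A general design has no natural time scale, so we must choose one. A sequence of processes on $[0,1]$ is \emph{C-tight} if it is tight in the Skorokhod space and its limit points are continuous. A \emph{regular clock} is a nondecreasing right-continuous family of stopping times $\sigma_n(u)$, $0\le u\le1$, such that $N(\sigma_n(\cdot))/n$ is C-tight and $N(\sigma_n(0))/n\to0$ in probability. The \emph{event clock} $\sigma_n(u)=\inf\{t:N(t)>nu\}$ is regular for every design and covers the whole study. It is meant when no clock is named.

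We call the score \emph{asymptotically Brownian} along a regular clock if $(X_n,I_n)(\sigma_n(\cdot))$ is C-tight and every limit point $(X,V)$ has the following property: $X$ is a martingale in the filtration generated by $(X,V)$, with $X(0)=0$ and $\langle X\rangle=V$.

This property is what sequential tests require. For $a\in\mathbb R^p$, the Dambis--Dubins--Schwarz theorem gives $a'X=\mathbb B(a'Va)$ for a standard Brownian motion $\mathbb B$. Suppose that the clock covers the study, that analyses are held when $a'I_na$ first reaches levels $v_1<\dots<v_m$, and that the $k$th analysis rejects if $a'X_n\ge c_k$. By Lemma \ref{rep}(iii) below, the upper limit of the rejection probability is then at most $P\{\mathbb B(v_k)\ge c_k\hbox{ for some }k\}$. Equality holds if $v_m$ is reached with probability tending to one.

\subsection{Approximation by finitely many martingales}

We shall need baseline hazards that vary with $n$. Let $\mu_\Lambda(dw)=e^{-c\Lambda(w)/4}\Lambda(dw)$, a finite measure. A family of baselines is \emph{dominated} if $\mu_\Lambda\le K_1\nu$ for all its members, for some constant $K_1$ and some atomless probability measure $\nu$ on $(0,\infty)$. A single $\Lambda$ is always dominated.

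For $q=1,2,4,\dots$, the quantiles of $\nu$ divide the age axis into $q$ intervals of mass $1/q$, open on the left. We call them the \emph{cells} of order $q$. For a cell $B$ put
$$W_B^l(t)=\frac1{\sqrt n}\sum_iZ_i^{\otimes l}M_i(t,B),\qquad J_B^l(t)=\frac1n\int_BS_l(t,w)\Lambda(dw),\qquad z_B=\frac{J_B^1}{J_B^0\vee q^{-3}}.$$
The $W_B^l$ are martingales in calendar time. Replacing $\bar Z$ by $z_B$ on each cell of order $q$ gives
\begin{equation}\label{cells}
X_n^q=\sum_B(W_B^1-z_BW_B^0),\qquad I_n^q=\sum_B\{J_B^2-J_B^1z_B'-z_B(J_B^1)'+J_B^0z_B^{\otimes2}\}.
\end{equation}
These are fixed continuous functions of the $W_B^l$ and $J_B^l$. The next lemma, proved in A1, holds for every design.

\begin{lemma}\label{rep}
Suppose that C1 holds and the baselines are dominated. There is a constant $C$, depending only on $K$, $K_1$ and $p$, with the following properties.

(i) $E\sup_t|X_n(t)|^4\le C$ and $E\sup_t|I_n(t)-V_n(t)|\le Cn^{-1/2}$.

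(ii) For $q\ge2$ and $n\ge q^5$,
$$E\sup_t\{|X_n(t)-X_n^q(t)|+|I_n(t)-I_n^q(t)|\}\le Cq^{-1/4}\log q.$$

(iii) If $H_n$ is any of $X_n$, $I_n$, $W_B^l$, $J_B^l$, then for every $\eta>0$,
$$\lim_{\delta\to0}\limsup_{n\to\infty}P\Big(\sup_{|N(t)-N(s)|\le\delta n}|H_n(t)-H_n(s)|>\eta\Big)=0.$$
In particular, these processes are C-tight along every regular clock.
\end{lemma}

\section{Large sample theory}

We first average over the baseline hazard. We then derive two results for a fixed baseline hazard, and finally treat the estimator.

\subsection{Weak convergence on average over the baseline hazard}

Let the baseline $\Lambda_n$ be drawn at random before the study, independently of $\zeta$ and the $\gamma_i$. It is not revealed to the design. Write $Q_{n,\beta}$ for the resulting law. We require that local perturbations of $\Lambda_n$ hardly change its distribution.
\begin{itemize}
\item[D] The possible values of the $\Lambda_n$ form a dominated family. For every bounded measurable $g$ and every $\eta>0$ there are functions $h_n(w)$, drawn together with $\Lambda_n$ and bounded by a constant, such that
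$$\limsup_{n\to\infty}E\int(h_n-g)^2d\mu_{\Lambda_n}\le\eta$$
and the total variation distance between the laws of $\Lambda_n$ and $\int_0^\cdot e^{h_n/\sqrt n}d\Lambda_n$ tends to zero.
\end{itemize}

To construct examples, list as $D_1,D_2,\dots$ the dyadic intervals $(k2^{-m},(k+1)2^{-m}]$ with integers $k,m\ge0$. Let $\xi_1,\xi_2,\dots$ be independent and uniform on $[0,1]$, and put
\begin{equation}\label{G}
G(w)=\sum_j2^{-j}\xi_jI(w\in D_j),\qquad \bar G(w)=\sum_j2^{-j}I(w\in D_j).
\end{equation}
Then $0\le G\le\bar G\le1$ and $\int\bar G(w)\,dw\le1$. For any $\Lambda$, Condition D holds for
\begin{equation}\label{tilt}
\Lambda_n=\int_0^\cdot e^{\epsilon_nG}d\Lambda,\qquad 0<\epsilon_n\le1,\quad\sqrt n\,\epsilon_n\to\infty.
\end{equation}
Indeed, $\mu_{\Lambda_n}\le e\mu_\Lambda$, and finite sums $h=\sum_ja_jI_{D_j}$ are dense in $L^2(\mu_\Lambda)$. Multiplication by $e^{h/\sqrt n}$ shifts finitely many $\xi_j$, by amounts $2^ja_j/(\sqrt n\epsilon_n)\to0$. Since translation is continuous in $L^1$, the same argument applies after conditioning $G$ on a fixed event of positive probability.

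\begin{theorem}\label{avg}
Suppose that C1 and D hold. For every sequence of designs, the score is asymptotically Brownian under $Q_{n,\beta}$ along every regular clock.
\end{theorem}

The proof rests on the following lemma, which identifies the partial likelihood ratio with a true likelihood ratio. It is proved in A3.

\begin{lemma}\label{lr}
Suppose that C1 and D hold. Fix $\theta\in\mathbb R^p$ and stopping times $\sigma_n$. Let $\rho_n(\sigma_n)$ be the density of $Q_{n,\beta+\theta/\sqrt n}$ with respect to $Q_{n,\beta}$ on $\F_{\sigma_n}$. Under $Q_{n,\beta}$ we have $E\rho_n(\sigma_n)^2=O(1)$ and
$$\log\rho_n(\sigma_n)=\theta'X_n(\sigma_n)-\tfrac12\theta'I_n(\sigma_n)\theta+o_P(1).$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{avg}]
Lemma \ref{rep}, applied conditionally on $\Lambda_n$, gives C-tightness. It also shows that in any limit point $(X,V)$ both processes start at zero and $V$ is nondecreasing. Let $u<u'$, and let $\phi_n$ be a fixed bounded continuous function of $(X_n,I_n)(\sigma_n(\cdot))$ at finitely many points of $[0,u]$. Likelihood ratios form a martingale, so
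$$E\{\phi_n\rho_n(\sigma_n(u'))\}=E\{\phi_n\rho_n(\sigma_n(u))\}.$$
Lemma \ref{lr} lets us pass to the limit. Thus $\exp(\theta'X-\theta'V\theta/2)$ is a positive continuous martingale for every $\theta$.

Taking logarithms shows that $X=m+b$, with $m$ a continuous local martingale and $b$ of finite variation. By It\^o's formula, $\theta'b+\theta'(\langle m\rangle-V)\theta/2=0$ for all $\theta$. Hence $b=0$ and $\langle X\rangle=V$. As $V$ is bounded, $X$ is a martingale.
\end{proof}

\begin{corollary}\label{ae}
Assume C1, and fix $\Lambda$ and a sequence of designs. For almost every value of $G$ the following is true under the baseline $\int_0^\cdot e^Gd\Lambda$: if $(X_n,I_n)$ converges weakly along the event clock, then the score is asymptotically Brownian.
\end{corollary}

\begin{proof}
A limit law has the required property if and only if $X$ and $X^{\otimes2}-V$ are martingales. This amounts to the vanishing of countably many expectations, which are bounded functions of $G$ by Lemma \ref{rep}(i). Let $A$ be any event of positive probability on which convergence holds. Apply Theorem \ref{avg} to \eqref{tilt} with $\epsilon_n=1$ and $G$ conditioned on $A$. It shows that each of these functions integrates to zero over $A$. Hence each vanishes almost everywhere on the set of convergence.
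\end{proof}

\subsection{Weak convergence for designs driven by the score}

Now fix $\Lambda$. Let $\tau_n>0$ be any sequence of study durations, and write $\tilde X_n(u)=X_n(\tau_nu)$ and $\tilde I_n(u)=I_n(\tau_nu)$ for $0\le u\le1$. Condition C2 of \cite{LXY} requires that $\tau_n=\tau$ and that the $S_l/n$ converge uniformly to non-random limits. We let the limits depend on the earlier path of the score.
\begin{itemize}
\item[C2$^*$] There are $0=u_0<\dots<u_m=1$ and measurable functions $e_l(u,w;x)$, $l=0,1,2$, where $x$ ranges over $\mathbb R^p$-valued c\`adl\`ag paths on $[0,1]$, such that $|e_1|\le Ke_0$ and:

(a) for $u\le u_{j+1}$, $e_l(u,\cdot\,;x)$ depends on $x$ only through its restriction to $[0,u_j]$;

(b) $(u,x)\mapsto e_l(u,\cdot\,;x)$ is continuous into $L^1(\Lambda)$, with the uniform norm on $x$;

(c) for every $u$, $\int|n^{-1}S_l(\tau_nu,w)-e_l(u,w;\tilde X_n)|\,\Lambda(dw)\to0$ in probability.
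\end{itemize}

\begin{theorem}\label{driven}
Suppose that C1 and C2$^*$ hold. Then $(\tilde X_n,\tilde I_n)$ converges weakly to a continuous process $(X,V)$, where $X$ is a martingale with $X(0)=0$ and
\begin{equation}\label{V}
\langle X\rangle(u)=V(u)=\int\Big(e_2-\frac{e_1^{\otimes2}}{e_0}\Big)(u,w;X)\,\Lambda(dw).
\end{equation}
\end{theorem}

\begin{remark}\rm
C2 implies C2$^*$, with $m=1$ and $e_l$ free of $x$. Continuity in $u$ is automatic, since $n^{-1}\int|S_l(t,w)-S_l(s,w)|\Lambda(dw)$ is bounded by a multiple of the modulus of continuity of $\Lambda$ on $[0,\tau]$. In this case $V$ is non-random, so $X$ is Gaussian with independent increments. This is part (i) of the main theorem of \cite{LXY}, without their tail condition or their bound on the baseline hazard. The choice $\tau_n\to\infty$ gives the extension raised in their discussion.
\end{remark}

\begin{remark}\rm
Consider a two-arm study with $\beta=0$, entry times equally spaced on $[0,\tau]$, and independent, identically distributed censoring. During $(\tau u_j,\tau u_{j+1}]$, assign $Z=1$ with a probability that is a continuous function of $\tilde X_n(u_1),\dots,\tilde X_n(u_j)$. Write $\pi(s;\tilde X_n)$ for the probability in force at time $\tau s$. The law of large numbers, applied to each stage given its start, yields C2$^*$ with
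$$e_0=P(T\wedge C\ge w)(u-w/\tau)^+,\qquad e_1=e_2=P(T\wedge C\ge w)\int_0^{(u-w/\tau)^+}\pi(s;x)\,ds.$$
These limits are in general random, so C2 fails.
\end{remark}

\begin{proof}[Proof of Theorem \ref{driven}]
For a bounded measurable $h\ge0$, let $P_{n,h}$ be the law with baseline $e^{h/\sqrt n}d\Lambda$. For large $n$ these baselines are dominated, with $\nu$ proportional to $\mu_\Lambda$. By \eqref{L2}, part (c) of C2$^*$ also holds under $P_{n,h}$. We show that $(\tilde X_n,\tilde I_n)$ has a limit law under $P_{n,h}$ that does not depend on $h$. Theorem \ref{avg} will then identify it.

We first check that the clock $\tau_nu$ is regular. Suppose that $\tilde X_n$ is C-tight on $[0,u_j]$, as it is for $j=0$. By (a) and (b), the process $\int e_0(u,w;\tilde X_n)\Lambda(dw)$ is C-tight on $[0,u_{j+1}]$. By (c), at each $u$ it is within $o_P(1)$ of the compensator of $N(\tau_nu)/n$, and hence of $N(\tau_nu)/n$ itself. As $N$ is monotone, the approximation is uniform. So the clock is regular up to $u_{j+1}$, and Lemma \ref{rep}(iii) makes $\tilde X_n$ C-tight there. Induction on $j$ gives regularity on $[0,1]$.

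Next take a joint limit point $(X,V,W,J)$ of $\tilde X_n$, $\tilde I_n$ and the countably many processes $W_B^l$ $(l\le1)$ and $J_B^l$ $(l\le 2)$, the latter computed with the baseline of $P_{n,h}$. It has three properties.
\begin{enumerate}
\item By (b) and (c), $J_B^l(u)=\int_Be_l(u,w;X)\Lambda(dw)$.
\item The $W_B^l$ are continuous martingales in the joint filtration. The bracket of $W_B^l$ and $W_{B'}^{l'}$ is $J_{B\cap B'}^{l+l'}$, which is zero for disjoint cells. These relations pass to the limit because fourth moments are bounded (see A2).
\item By Lemma \ref{rep}(ii), $(X,V)$ is the uniform limit in probability of the functions \eqref{cells} of $(W,J)$.
\end{enumerate}
By property 1 and (a), the past at $u_j$ determines $J$ up to $u_{j+1}$. By property 2, given this past, $W$ has independent centered Gaussian increments on $[u_j,u_{j+1}]$, with covariances determined by $J$. Property 3 then determines $(X,V)$ on that interval. By induction, the joint law is determined by $\Lambda$ and the $e_l$. It depends neither on $h$ nor on the subsequence. The same is true of the limit of $N(\tau_nu)/n$, which is $J^0_{(0,\infty)}$.

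By bounded convergence, the same limit arises under the random baseline $e^{aG/\sqrt n}d\Lambda$, for every fixed $a>0$. By a diagonal argument it also arises for some $a=a_n\to\infty$ with $a_n\le\sqrt n$. This baseline has the form \eqref{tilt}, so Theorem \ref{avg} shows that $X$ is a martingale with bracket $V$. Finally, $(s_0,s_1,s_2)\mapsto s_2-s_1^{\otimes2}/s_0$ is Lipschitz on $\{|s_1|\le Ks_0\}$. Hence \eqref{V} follows from (b), (c) and Lemma \ref{rep}(i).
\end{proof}

\subsection{Weak convergence for arbitrary designs}

At a fixed baseline hazard some restriction or modification is necessary, even when the information has a non-random limit.

\begin{proposition}\label{counter}
There is a sequence of two-arm, two-stage designs with the following property. For $\beta=0$ and every $\Lambda$ with $\Lambda(1)>0$, $I_n(t)$ converges to a non-random limit for each $t$, but the score is not asymptotically Brownian.
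\end{proposition}

\begin{proof}
Let $m=\lfloor n/4\rfloor$. At time 0, enroll $m$ subjects with $Z=0$ and $m$ with $Z=1$. At time 1, choose $s\in\{-1,1\}$ and enroll $2m$ subjects with $Z=(1+s)/2$. Censor everyone at age 1. Since $\beta=0$, the $T_i$ are independent and identically distributed whatever the allocation.

For each fixed value of $s$, the law of large numbers gives a non-random limit for $I_n(t)$, and the two limits agree by symmetry. It also gives $\bar Z(\infty,w)\to1/2+s/4$ for $w\le1$. The usual martingale isometry in age then yields
\begin{equation}\label{lin}
X_n(\infty)=n^{-1/2}\sum_i(Z_i-1/2-s/4)M_i+o_P(1),\qquad M_i=M_i(\infty,(0,1]).
\end{equation}
As $s$ takes only two values, these statements remain true when $s$ depends on the first stage.

Put $p_1=1-e^{-\Lambda(1)}$, $A_n=n^{-1/2}\sum_{i\le2m}M_i$ and $R_n=n^{-1/2}\{N(1)-2mp_1\}$. Both $X_n(\infty)$ and the normalized sum in \eqref{lin} are bounded in $L^2$, so $EX_n(\infty)=-E(sA_n)/4+o(1)$. The pair $(A_n,R_n)$ converges to a centered normal pair $(A,R)$ with covariance $\kappa=\Lambda(1)e^{-\Lambda(1)}/2>0$. Suppose that $s=\varphi(R_n+a_n)$, where $a_n\to a$ and $\varphi$ is continuous almost everywhere. Gaussian integration by parts gives
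\begin{equation}\label{bias}
EX_n(\infty)\to-\kappa f'(a)/4,\qquad f(a)=E\varphi(R+a).
\end{equation}

Take $s=\operatorname{sign}\sin\{N(1)/\sqrt n\}$, with $\operatorname{sign}0=1$. This rule does not involve $\Lambda$. Here $a_n=2mp_1/\sqrt n$, and modulo $2\pi$ every $a$ is a limit point of this sequence. The function $f$ is not constant, since Gaussian smoothing annihilates no Fourier coefficient. Hence $EX_n(\infty)$ does not tend to zero. By Lemma \ref{rep}(i), it would do so if the score were asymptotically Brownian.
\end{proof}

\begin{remark}\rm
The law of the data in this example is at most the sum of its laws under the two non-adaptive designs $s=1$ and $s=-1$. So any function of the data that is asymptotically equivalent to the score under non-adaptive designs has the same defect. The example also shows that the convergence hypothesis in Corollary \ref{ae} cannot be dropped.
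\end{remark}

We therefore keep the statistic and change what the design is told. Choose $\epsilon_n>0$ and a working value $b_n$ of the regression parameter. Draw $G$ as in \eqref{G} and keep it secret. Using fresh exponential variables, give subject $i$ a \emph{decoy} time $T_i^d\le\infty$ with hazard
$$\epsilon_n\exp(b_n'Z_i)G(w).$$
Run the design as though the survival times were $T_i\wedge T_i^d$. It is not told which reported failures are decoys. Actual follow-up continues until $T_i\wedge C_i$, and $X_n$ and $I_n$ are computed from the true failures only. The expected number of finite decoy times is $O(n\epsilon_n)$.

\begin{theorem}\label{decoy}
Suppose that C1 holds and that $\Lambda$ has a density $\lambda$ which is continuous almost everywhere. Let $\epsilon_n\to0$ and $n\epsilon_n|b_n-\beta|^2\to0$.

(i) If $\sqrt n\,\epsilon_n\to\infty$, the score is asymptotically Brownian for every sequence of designs run with decoys.

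(ii) If $\liminf\sqrt n\,\epsilon_n<\infty$, $\Lambda(1)>0$ and $b_n=\beta=0$, this fails for some sequence of two-arm designs.
\end{theorem}

\begin{remark}\rm
To test $\beta=\beta_0$, take $b_n=\beta_0$ and, say, $\epsilon_n=n^{-1/2}\log n$. For the log-rank test the decoys are then independent of treatment. The theorem also covers the alternatives $\beta=\beta_0+\theta/\sqrt n$. By \eqref{taylor}, the score at $\beta_0$ then has limit points $X+V\theta$, with the usual drift. When $\beta$ is to be estimated, $b_n$ can be an independent pilot estimate with error $O_P(n_0^{-1/2})$, where $n\epsilon_n=o(n_0)$. This allows $n_0=o(n)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{decoy}]
(i) We may assume that $b_n=\beta$. Indeed, apply \eqref{LR} to the decoy times, whose compensators sum to $O(n\epsilon_n)$. The log likelihood ratio of $b_n$ to $\beta$ has mean and variance $O(n\epsilon_n|b_n-\beta|^2)$. So the total variation distance between the two laws of the whole experiment tends to zero.

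The reported data now follow the model of Section 2 with the random baseline
$$\Lambda_n(dw)=\{\lambda(w)+\epsilon_nG(w)\}\,dw.$$
We verify Condition D. Domination follows from $\mu_{\Lambda_n}(dw)\le\mu_\Lambda(dw)+\epsilon_n\bar G(w)\,dw$. Let $\cal D$ be the set of those $D_j$ on which $\lambda$ is bounded away from zero. Their union contains every continuity point at which $\lambda>0$, and so it carries $\mu_\Lambda$. If $g\in L^2(\mu_\Lambda)$ is orthogonal to $I_D/\lambda$ for all $D\in\cal D$, then $\int_Dge^{-c\Lambda/4}dw=0$ for all these $D$. Lebesgue differentiation gives $g=0$ almost everywhere on their union. Hence the functions $f/\lambda$, with $f=\sum a_jI_{D_j}$ a finite sum over $\cal D$, are dense in $L^2(\mu_\Lambda)$. For such an $f$ put
$$h_n=\sqrt n\log\Big\{1+\frac{f}{\sqrt n(\lambda+\epsilon_nG)}\Big\},$$
with $h_n=0$ where $f=0$. Then $h_n$ converges uniformly to the bounded function $f/\lambda$. Multiplication of $d\Lambda_n$ by $e^{h_n/\sqrt n}$ adds $f/\sqrt n$ to the hazard. It thus shifts finitely many $\xi_j$, by amounts $2^ja_j/(\sqrt n\epsilon_n)\to0$. This proves D.

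Mark quantities computed from the reported data by a star. By Theorem \ref{avg}, the reported score is asymptotically Brownian along its event clock. It remains to compare it with the true score. The true data also arise from a design, with $G$ and the decoy variables adjoined to $\zeta$. So Lemma \ref{rep} applies to both sets of data, with the same $\nu$.

In the filtration generated by $\zeta$, $G$ and both kinds of failure, $W_B^l-W_B^{l*}$ is a martingale. Its jumps are $O(n^{-1/2})$, and it has at most two for each subject with $T_i^d<\infty$ and no others. Doob's inequality gives $E\sup_t|W_B^l-W_B^{l*}|^2=O(\epsilon_n)$. The identity
\begin{equation}\label{counts}
J_B^l(t)=n^{-1}\sum_iZ_i^{\otimes l}N_i(t,B)-n^{-1/2}W_B^l(t)
\end{equation}
then gives $\sup_t|J_B^l-J_B^{l*}|=o_P(1)$. Thus the approximations \eqref{cells} for the two sets of data differ by $o_P(1)$ for each $q$. By Lemma \ref{rep}(ii),
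$$\sup_t\{|X_n(t)-X_n^*(t)|+|I_n(t)-I_n^*(t)|\}=o_P(1).$$
Since $\sup_t|N(t)-N^*(t)|=o_P(n)$, Lemma \ref{rep}(iii) shows that the two event clocks give the same limit points.

(ii) Use the design in the proof of Proposition \ref{counter}, with $s=-\operatorname{sign}\{N^*(1)-2mp_1\}$. Pass to a subsequence along which $\sqrt n\epsilon_n$ has a finite limit. Given $G$, the count $N^*(1)-N(1)$ is binomial, and after division by $\sqrt n$ it converges in probability to a constant $a(G)$. For $\varphi=-\operatorname{sign}$ we have $f'<0$ everywhere. By \eqref{bias}, applied given $G$, we get $EX_n(\infty)\to-\kappa Ef'(a(G))/4>0$.
\end{proof}

\subsection{The maximum partial likelihood estimator}

The estimator has the usual rate and linear expansion under every design, with or without decoys. Fix $v_0>0$, and let ${\cal T}_n$ be the set of times at which the smallest eigenvalue of $I_n(t)$ is at least $v_0$.

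\begin{theorem}\label{mple}
Suppose that C1 holds and the baselines are dominated. With probability tending to one, the partial likelihood has a unique maximizer $\hat\beta(t)$ for all $t\in{\cal T}_n$. Moreover,
$$\sup_{t\in{\cal T}_n}\big|\sqrt n\{\hat\beta(t)-\beta\}-I_n(t)^{-1}X_n(t)\big|=O_P(n^{-1/2}),\qquad\sup_{t\in{\cal T}_n}|\hat\beta(t)-\beta|=O_P(n^{-1/2}).$$
\end{theorem}

\begin{proof}
Let $R=4\{1+\sup_t|X_n(t)|\}/v_0$, which is $O_P(1)$ by Lemma \ref{rep}(i). By \eqref{taylor}, the log partial likelihood at $\beta+\theta/\sqrt n$ exceeds its value at $\beta$ by
$$\theta'X_n(t)-\tfrac12\theta'I_n(t)\theta+O(|\theta|^3/\sqrt n).$$
This function of $\theta$ is concave. With probability tending to one, for all $t\in{\cal T}_n$, it is negative on $|\theta|=R$ and strictly concave on $|\theta|\le R$. So it has a unique maximizer, which lies in that ball. Setting the first line of \eqref{taylor} equal to zero gives the expansion.
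\end{proof}

In particular, under C2$^*$ the process $\sqrt n\{\hat\beta(\tau_nu)-\beta\}$ converges weakly to $V^{-1}X$ on $[u',1]$ whenever $V(u')$ is almost surely nonsingular.

\section{Discussion}

The results locate the obstacle to the Brownian approximation. A design can bias the score by reacting to fluctuations of order $\sqrt n$ in the pooled failure counts, as in Proposition \ref{counter}. A rule driven by the score does not use these fluctuations, and decoys conceal them from any other rule. In both cases the usual group sequential boundaries remain valid in observed information time, although the allocation and the information may stay random in the limit.

Several questions are not settled here. Theorem \ref{driven} requires the design to respond to the score in stages or with a positive lag. For rules with no lag, our result at a given baseline hazard uses decoys. The covariates are bounded and fixed at entry. The normalization is by $n$, so the limits are degenerate when the unnormalized information is $o(n)$. We have not treated the auxiliary field in part (ii) of the main theorem of \cite{LXY}, which off its diagonal involves the unknown baseline hazard. Finally, Theorem \ref{decoy} gives no rate of convergence, and the choice of $\epsilon_n$ and $G$ for a study of given size calls for numerical work.

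\section*{Appendix}

Below, $\|\cdot\|_4$ is the $L^4$ norm. In A1 and A2, $C$ denotes constants depending only on $K$, $K_1$ and $p$.

\subsection*{A1: Proof of Lemma \ref{rep}}

We need the following maximal inequalities, which are proved in A2.

\begin{proposition}\label{max}
Let $f_i$ be $\F_{U_i}$-measurable with $|f_i|\le1$. Put $W(t,w)=n^{-1/2}\sum_if_iM_i(t,(w,\infty))$ for $0\le w\le\infty$, and
\begin{align*}
\omega(\delta)&=\sup\{|W(t,w)-W(t,w')|:\ t\ge0,\ w\le w',\ \nu((w,w'])\le\delta\},\\
\Gamma_k&=\sup\{|W(t,w)|:\ t,w\ge0,\ \textstyle\sum_iN_i(t,(w,\infty))\le k\}.
\end{align*}
Under the assumptions of Lemma \ref{rep}, for $1/n\le\delta\le1$, $1\le k\le n$ and every cell $B$,
$$\|\omega(\delta)\|_4\le C\delta^{1/4},\qquad\|\Gamma_k\|_4\le C(k/n)^{1/4},\qquad\|J_B^0(\infty)\|_4\le C\nu(B).$$
\end{proposition}

In the rest of A1, $W$, $\omega$ and $\Gamma_k$ refer to $f_i=1$, and $M=\sum_iM_i$.

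\medskip
\begin{proof}[Proof of (i)]
Fix $t$, and order the follow-up times $T_i\wedge C_i\wedge(t-U_i)^+$ as $w_1\ge\dots\ge w_n$. Let $H$ be $\bar Z$ or $v$. Let $H_k$ be the corresponding weighted mean or covariance of the first $k$ subjects in this order, with $H_0=0$. The weights lie in $[c,1/c]$, so $d_k=H_k-H_{k-1}$ satisfies
\begin{equation}\label{steps}
H(t,w)=\sum_kd_kI(w\le w_k),\qquad|d_k|\le C/k.
\end{equation}
Consequently,
$$n^{-1/2}\int H(t,w)M(t,dw)=H_nW(t,0)-\sum_kd_kW(t,w_k).$$
Fewer than $k$ failures have been observed beyond age $w_k$, so $|W(t,w_k)|\le\Gamma_k$. The supremum over $t$ of the last display therefore has $L^4$ norm at most $C+C\sum_kk^{-1}(k/n)^{1/4}\le C$. For $H=v$ this is the bound on $I_n-V_n$. For $H=\bar Z$ it gives the bound on $X_n$, since Proposition \ref{max} also bounds $n^{-1/2}\sum_iZ_iM_i(t,(0,\infty))$.
\end{proof}

\begin{proof}[Proof of (ii)]
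Use \eqref{steps} with $H=\bar Z$. For a cell $B$ of order $q$ with endpoints $a<b$, let $o_B$ be the oscillation of $\bar Z(t,\cdot)$ on $B$. Put $\bar z_B=J_B^1/J_B^0$ if $J_B^0>0$, and $\bar z_B=\bar Z(t,a+)$ otherwise. Thus $\bar z_B$ is an average of $\bar Z(t,\cdot)$ over $B$. We first bound the errors in \eqref{cells} with $\bar z_B$ in place of $z_B$. By \eqref{steps}, the cell's contribution to the error in the score is
$$n^{-1/2}\int_B(\bar Z-\bar z_B)M(t,dw)=\{\bar Z(t,a+)-\bar z_B\}W_B^0-\sum_{k:\,w_k\in B}d_k\{W(t,w_k)-W(t,b)\}.$$
Its contribution to the difference from $V_n$ is $n^{-1}\int_B(\bar Z-\bar z_B)^{\otimes2}S_0\,d\Lambda$, of norm at most $o_B^2J_B^0$. As $o_B\le2K$, the total error is at most a constant times
\begin{equation}\label{two}
\sum_kk^{-1}\min\{\omega(1/q),2\Gamma_k\}+\sum_Bo_B(|W_B^0|+J_B^0).
\end{equation}
The first sum has $L^4$ norm at most $C\sum_kk^{-1}\min(1/q,k/n)^{1/4}\le Cq^{-1/4}\log q$.

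For the second sum, put $k_0=\lceil n/q^5\rceil$, and call a cell late if $a\ge w_{k_0}$. For a late cell, $|W_B^0|\le2\Gamma_{k_0}$, and \eqref{counts} gives $J_B^0\le k_0/n+2\Gamma_{k_0}$. The late cells thus contribute at most $Cq(\Gamma_{k_0}+k_0/n)$, whose $L^4$ norm is at most $Cq^{-1/4}$. Among the other cells, all but at most one contain only points $w_k$ with $k>k_0$. So their oscillations sum to at most $2K+\sum_{k>k_0}|d_k|\le C\log q$. They contribute at most
$$C\log q\,\{\omega(1/q)+\max_BJ_B^0(\infty)\}.$$
The maximum has $L^4$ norm at most $Cq^{-3/4}$. None of these bounds depends on $t$. Hence the supremum of \eqref{two} has expectation at most $Cq^{-1/4}\log q$.

Finally, $z_B$ and $\bar z_B$ are bounded by $K$ and differ only while $J_B^0<q^{-3}$. Since $J_B^0=\langle W_B^0\rangle$, Doob's inequality bounds the $L^2$ norm of the supremum of $|W_B^0|$ over those times by $2q^{-3/2}$. Replacing $\bar z_B$ by $z_B$ thus costs at most $Cq^{-1/2}$ in the score and $Cq^{-2}$ in the information. Part (i) lets us replace $V_n$ by $I_n$.
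\end{proof}

\begin{proof}[Proof of (iii)]
Let $1/n\le\delta\le1$ and $s_j=\inf\{t:N(t)\ge j\delta n\}$. At most $2\delta n$ failures occur in $(s_j,s_{j+1}]$. By the Burkholder--Davis--Gundy inequality, the oscillation of $W_B^l$ on $[s_j,s_{j+1}]$ has fourth moment at most $C\delta^2$. The largest of these $O(1/\delta)$ oscillations therefore has fourth moment at most $C\delta$. Two times with $|N(t)-N(s)|\le\delta n$ lie in the same or adjacent intervals. This proves the claim for $W_B^l$, and \eqref{counts} gives it for $J_B^l$. It follows for $X_n^q$ and $I_n^q$ by continuity, and then for $X_n$ and $I_n$ by (ii). All these bounds are uniform over designs and dominated baselines.
\end{proof}

\subsection*{A2: Proof of Proposition \ref{max}}

For a cell $B$, let $N_B=\sum_iN_i(\infty,B)$, and let $A_B=nJ_B^0(\infty)$ be its compensator. If $Y_i(\infty,w)=1$, then $\gamma_i\ge c\Lambda(w)$. Hence $\|Y_i(\infty,w)\|_4\le e^{-c\Lambda(w)/4}$. Minkowski's inequality gives $\|A_B\|_4\le Cn\nu(B)$, which is the third assertion.

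Let $q_n$ be the power of two in $[n,2n)$, and let $B$ have order $q\le q_n$. Write $W(t,B)=n^{-1/2}\sum_if_iM_i(t,B)$. By the Burkholder--Davis--Gundy inequality and $E(N_B-A_B)^2=EA_B$,
$$E\sup_tW(t,B)^4\le Cn^{-2}EN_B^2\le Cn^{-2}(EA_B+EA_B^2)\le Cq^{-2}.$$
Summing over the cells of order $q$, we obtain
\begin{equation}\label{level}
\big\|\max_B\sup_t|W(t,B)|\big\|_4\le Cq^{-1/4}.
\end{equation}
If an interval $B'$ lies inside a cell $B$ of order $q_n$, then
$$|W(t,B')|\le n^{-1/2}(N_B+A_B)\le n^{-1/2}(2A_B+|N_B-A_B|).$$
By the bound on $A_B$, and by \eqref{level} with $f_i=1$, the maximum of the right side over these cells has $L^4$ norm at most $Cn^{-1/4}$.

An interval of mass at most $\delta$ is a disjoint union of at most two cells of each order $q\in[1/\delta,q_n]$ and at most two intervals such as $B'$. Summing \eqref{level} over these orders gives $\|\omega(\delta)\|_4\le C\delta^{1/4}$.

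For $\Gamma_k$, take the power of two $q$ in $[n/k,2n/k)$. For each right endpoint $b$ of a cell of order $q$, stop $W(\cdot,b)$ at the $(k+1)$th failure beyond age $b$. The supremum of the stopped martingale has fourth moment at most $C(k/n)^2$. The maximum over the $q$ endpoints thus has fourth moment at most $Ck/n$. Moving $w$ up to the next endpoint does not increase the number of failures beyond it, and changes $W(t,w)$ by at most $\omega(k/n)$. This proves the bound on $\Gamma_k$.\ \rule{0.5em}{0.5em}

\subsection*{A3: Proof of Lemma \ref{lr}}

We shift the prior in the least favorable direction, as in proofs of semiparametric Bernstein--von Mises theorems \citep{Cas}. Here that direction, $-\theta'\bar Z(\sigma_n,\cdot)$, depends on the data and need not converge. We therefore reduce it to finitely many possibilities and shift separately for each.

Write $Q=Q_{n,\beta}$, $Q'=Q_{n,\beta+\theta/\sqrt n}$ and ${\cal E}=\exp(\theta'X_n-\theta'I_n\theta/2)$. All processes are evaluated at $\sigma_n$. For bounded $h$, let $L(h)$ be the likelihood ratio \eqref{LR}, given $\Lambda_n$, with $f_i=(\theta'Z_i+h)/\sqrt n$. Then $\rho_n=E\{L(0)\mid\F_{\sigma_n}\}$, so \eqref{L2} gives the $L^2$ bound. The same holds with $Q$ and $Q'$ exchanged, so they are mutually contiguous. Taylor expansion gives $\log L(h)=\ell(h)+o_P(1)$, where
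$$\ell(h)=\frac1{\sqrt n}\sum_i\int(\theta'Z_i+h)M_i(\sigma_n,dw)-\frac1{2n}\sum_i\int(\theta'Z_i+h)^2Y_i(\sigma_n,w)r_i\,\Lambda_n(dw).$$

Fix $\eta>0$. We make three approximations, each with error at most $\eta/4$ outside an event of probability at most $\eta/4$, for large $n$.

First, let $g^q$ be the step function equal to $-\theta'z_B$ on each cell $B$ of order $q$. Then $\ell(g^q)=\theta'X_n^q-\theta'I_n^q\theta/2$. By Lemma \ref{rep}(ii), we can fix $q$ so that $\ell(g^q)$ approximates $\log\cal E$.

Second, in $z_B$ replace $J_B^l$ by the observable quantity $n^{-1}\sum_iZ_i^{\otimes l}N_i(\sigma_n,B)$. By \eqref{counts}, this changes $g^q$ by $O_P(n^{-1/2})$. Round the resulting values to a fine grid. We obtain an $\F_{\sigma_n}$-measurable step function $\hat g$, bounded by $K|\theta|+1$, with values in a finite set $\cal G$ of functions that does not depend on $n$. As the $W_B^l$ and $J_B^l$ are tight, a fine enough grid makes $\ell(\hat g)$ approximate $\ell(g^q)$.

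Third, for each $g\in\cal G$ choose $h_{n,g}$ by Condition D, and put $d^2=E\int(h_{n,g}-g)^2d\mu_{\Lambda_n}$. We have $E\{S_0(\infty,w)\mid\Lambda_n\}\le nc^{-1}e^{-c\Lambda_n(w)}$. The martingale isometry and the Cauchy--Schwarz inequality therefore give $E|\ell(h_{n,g})-\ell(g)|\le C(d+d^2)$, with $C$ depending only on $K$ and $\theta$. Since $\cal G$ is finite, we can make $d$ so small that $\ell(h_{n,g})$ approximates $\ell(g)$ for all $g\in\cal G$ at once. Together, the three steps give
\begin{equation}\label{close}
Q\{|\log L(h_{n,\hat g})-\log{\cal E}|>\eta\}\le\eta\quad\hbox{for large }n.
\end{equation}

Let $Q^g$ be the law with parameter $\beta+\theta/\sqrt n$ and random baseline $e^{h_{n,g}/\sqrt n}d\Lambda_n$. By Condition D, its total variation distance from $Q'$ tends to zero. Hence, uniformly in $A\in\F_{\sigma_n}$,
\begin{equation}\label{shift}
E\{L(h_{n,\hat g});A\}=\sum_{g\in\cal G}Q^g(A\cap\{\hat g=g\})=Q'(A)+o(1).
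\end{equation}
For $\kappa>0$ and $R>1$, take $A=\{\rho_n\le e^{-\kappa}{\cal E},\ R^{-1}\le{\cal E}\le R\}$. By \eqref{close} and \eqref{shift},
$$e^{-\kappa}E({\cal E};A)\ge Q'(A)\ge e^{-\eta}\{E({\cal E};A)-R\eta\}+o(1).$$
Letting $n\to\infty$ and then $\eta\to0$ shows that $E({\cal E};A)\to0$, and so $Q(A)\to0$. By Lemma \ref{rep}(i), $\log\cal E$ is tight. We conclude that $\log\rho_n\ge\log{\cal E}-o_P(1)$ under $Q$.

For the reverse inequality, apply this conclusion with $(\beta+\theta/\sqrt n,-\theta)$ in place of $(\beta,\theta)$. The density becomes $1/\rho_n$. By \eqref{taylor}, $\log\cal E$ becomes
$$-\theta'(X_n-I_n\theta)-\tfrac12\theta'I_n\theta+o(1)=-\log{\cal E}+o(1).$$
Thus $\log\rho_n\le\log{\cal E}+o_P(1)$ under $Q'$, and by contiguity under $Q$.\ \rule{0.5em}{0.5em}

\end{document}
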